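\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[left=2.8cm,right=2.8cm,top=3cm,bottom=4cm]{geometry}
\usepackage{cite}
\newcommand{\T}{\mathbf{T}}
\newcommand{\rd}{\mathrm{d}}

\begin{document}
\begin{titlepage}
\vspace*{3cm}
\begin{center}
{\Large\bfseries The Unresolved N3LO QCD Corrections to Di-Jet Production\\[2mm] in Charged Current Deep Inelastic Scattering}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 2cm

\begin{abstract}
Di-jet production in charged current deep inelastic scattering (CC DIS) is known to next-to-next-to-leading order (NNLO) in QCD. We derive a slicing formula for the next order, N3LO, which holds in full colour for arbitrary infrared-safe cuts on the jets and the lepton. It writes the cross section as an NNLO three-jet calculation plus an analytic term with Born kinematics. The missing ingredient of this term was the three-loop soft function for three coloured partons. We show that, to all orders, it is a product of two-parton soft functions and a factor independent of the kinematics. We determine this factor at three loops, including its constant term, by relating it to two published results: the soft-gluon current and the null Wilson loop with a Lagrangian insertion. The formula also extends to single jet distributions at N4LO, normalised at fixed $x$ and $Q^2$. No numerical predictions are presented.
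\end{abstract}
\end{titlepage}

Jets in charged current (CC) deep inelastic scattering (DIS) probe the flavour content of the proton together with the strong coupling. The single jet rate starts from $Wq\to q'$. The di-jet rate starts at $\mathcal O(\alpha_s)$ from $Wq\to q'g$ and $Wg\to q\bar q'$, so that its Born processes contain three coloured partons. Both rates were measured at HERA~\cite{ZEUS}, and a future electron--proton collider would measure them far more precisely.

The next-to-leading order corrections were obtained in~\cite{MEPJET}. Niehues and Walker computed both rates at next-to-next-to-leading order (NNLO)~\cite{NW}. Their result was then combined with the three-loop structure functions~\cite{SF}, by the Projection-to-Born method~\cite{P2B}, to give single jet production at N3LO~\cite{GHNVW}. The next order in either rate requires di-jet production at N3LO, which is $\mathcal O(\alpha_s^4)$. The three-loop amplitudes for a vector boson and three partons are now known in full colour~\cite{amp3}, but the unresolved real radiation that cancels their poles is not. The most advanced result is the numerical calculation of the dipole part of the three-loop $N$-jettiness soft function~\cite{Njet}. It permits N3LO slicing at leading colour and leaves the correlations between more than two partons open.

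In this letter, we obtain the unresolved contribution to di-jet production at N3LO analytically and in full colour. We choose a resolution variable for which the three-parton correlation reduces to a single function of one scale, and determine that function at three loops. The derivation uses leading-power soft and collinear factorisation, at the level of rigour usual for slicing methods, and published three-loop results that are stated where they enter. Numerical predictions will also need an NNLO calculation of three-jet production and the continuation of the amplitudes of~\cite{amp3} to space-like $W$ momentum. Neither is carried out here.

Several ideas are taken from earlier work. The method is a form of $q_T$ slicing~\cite{qT}. Momentum out of the event plane has been used to slice processes with jets or identified hadrons through NNLO~\cite{Fu,Dong}. The energy weighting that replaces jet functions by moments of fragmentation functions comes from energy correlators~\cite{MoultZhu}, and our weight is a cumulant of the transverse energy correlator in the Breit frame~\cite{Ali}. Factorisation for such observables with three coloured directions, the two-loop soft function and the role of linearly polarised gluons were worked out in~\cite{TEEC,Chien,coplanar}. What we add is the three-parton soft correlation, which first appears at three loops, and the N3LO formula that it completes.

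We consider the process
\begin{equation}
 P(p_P)+l(k)\to\nu(k')+X,\qquad q=k-k',\qquad Q^2=-q^2,\qquad x=\frac{Q^2}{2p_P\cdot q},
\end{equation}
with an unpolarised proton and massless quarks. Let $\sigma[O]$ be the cross section weighted with an infrared-safe function $O$ of the lepton and parton momenta. We take $O$ to vanish near single jet configurations. The laboratory-frame di-jet selection of~\cite{ZEUS,NW} is an example.

Let $p_{T,m}$ be the Breit-frame transverse momentum of the final-state parton $m$, and $\phi_{mn}$ the azimuthal angle between two partons. For a cut $q_c>0$ we define
\begin{equation}\label{w}
 w=\frac12\sum_{m,n}z_mz_n\,\theta(-\cos\phi_{mn})\,
 \theta\Big(q_c-\frac{H_T}{2}|\sin\phi_{mn}|\Big),\qquad
 H_T=\sum_m p_{T,m},\quad z_m=\frac{2p_{T,m}}{H_T}.
\end{equation}
An event with $H_T=0$ has only one jet, so $H_T$ is bounded away from zero on the support of $O$. The weight $w$ is unchanged by collinear splittings and by the addition of soft or beam-collinear partons. It equals one for two partons, whose transverse momenta balance.

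At Born level we call the incoming parton momentum $p_1=\xi p_P$ and the outgoing ones $p_2$ and $p_3$. Let $b^\mu$ be a space-like vector of length $b$ orthogonal to all three. With $(i,j,k)$ a permutation of $(1,2,3)$, we set
\begin{equation}\label{defs}
 s_{ij}=2p_i\cdot p_j,\quad M_i^2=\frac{s_{ij}s_{ik}}{s_{jk}},\quad
 L_b=\ln\frac{b^2\mu^2e^{2\gamma_E}}{4},\quad
 a_s=\frac{\alpha_s(\mu)}{4\pi},\quad C=\zeta_5+2\zeta_2\zeta_3 .
\end{equation}
Our result is that, up to terms of order $q_c$ times powers of $\ln q_c$,
\begin{equation}\label{main}
 \sigma[O]=\sigma[O(1-w)]+\sum_{\rm channels}\int\rd\Phi_2\,O
 \int_0^\infty\!\rd b\,\frac{2\sin(q_cb)}{\pi b}\;R\,
 \sum_\lambda H^\lambda\,\big[B_1J_2J_3\big]^\lambda ,
\end{equation}
where in every channel
\begin{equation}\label{R}
 R=1+a_s^3N_c\left[24\,C\,L_b+96\zeta_3^2+470\zeta_6-\frac{128}{3}\,\kappa\right]+\mathcal O(a_s^4).
\end{equation}

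Here $\rd\Phi_2$ is the Born phase space, including $\xi$ and the neutrino momentum. The hard function $H^\lambda$ is the squared amplitude with flux and averaging factors, its infrared poles being removed in the $\overline{\rm MS}$ scheme~\cite{BN}. The label $\lambda$ is the linear polarisation of the Born gluon, either along $b^\mu$ or orthogonal to it. The function $B_1(\xi,b)$ is the standard soft-subtracted transverse-momentum-dependent (TMD) parton distribution~\cite{Collins}, matched onto collinear distributions. The function $J_i(b)=1+\mathcal O(a_s)$ is the momentum-weighted integral of the matching coefficients of the soft-subtracted TMD fragmentation function, summed over daughter partons. These three functions are evaluated at the Collins--Soper scales $M_i^2$. For the gluon, the two values of $\lambda$ select the sum and the difference of the unpolarised and linearly polarised functions. All the matching coefficients are known to three loops~\cite{TMD3,linpol}.

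The number $\kappa$ is the constant term in the small-$r$ expansion of the function $F^{(3)}_{\text{non-planar}}(r)$, whose definition we recall in~\eqref{F} below. This function is given in closed form, in terms of harmonic polylogarithms, in Section~4 of~\cite{HKM}. Like the amplitudes and the matching coefficients, it is used as a published input. We neither reproduce the expression nor evaluate $\kappa$ from it.

At fixed order the factor multiplying the sine kernel in~\eqref{main} is a polynomial in $L_b$, of degree six at N3LO. The $b$ integral therefore follows by expanding in $\eta$ the identity
\begin{align}\label{bint}
 \int_0^\infty\!\rd b\,\frac{2\sin(q_cb)}{\pi b}\,e^{\eta L_b}
 &=e^{\eta(L_c+2\gamma_E)}\,\Gamma(1+2\eta)\,\frac{\sin\pi\eta}{\pi\eta}\nonumber\\
 &=\exp\Big[\eta L_c+\zeta_2\eta^2-\tfrac83\zeta_3\eta^3+\tfrac72\zeta_4\eta^4
 -\tfrac{32}{5}\zeta_5\eta^5+\tfrac{31}{3}\zeta_6\eta^6+\dots\Big],
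\end{align}
where $L_c=\ln(\mu^2/4q_c^2)$.

\medskip
To derive~\eqref{main}, we write $O=O(1-w)+Ow$ and begin with the first term. It receives nothing from two-parton final states. Consider an event close to such a state, made of two bunches of opening angle $\vartheta$ and further partons of total scalar transverse momentum $\delta$. For small $\vartheta$ and $\delta$, every pair with one parton in each bunch passes the cut in~\eqref{w}. The sum of the $z_m$ in each bunch is $1+\mathcal O(\vartheta^2,\delta/H_T)$, and hence $1-w=\mathcal O(\vartheta^2,\delta/H_T)$. This power suppression makes the logarithmic singularities of the di-jet limit integrable. At $\mathcal O(\alpha_s^4)$, the term $\sigma[O(1-w)]$ thus requires only the subtractions of an NNLO three-jet calculation.

In $\sigma[Ow]$, an event with three or more energetic wide-angle partons contributes only if some pair is accidentally back-to-back in azimuth. This costs a power of $q_c$. At leading power the final state therefore consists of soft radiation and radiation collinear to $p_1$, $p_2$ and $p_3$. Both $O$ and $H_T$ take their Born values, so the jet algorithm does not act on this radiation. Soft and beam-collinear partons have negligible $z_m$. The sum in~\eqref{w} reduces to pairs with $m$ in sector 2 and $n$ in sector 3, and $z_m$, $z_n$ become their momentum fractions in these sectors.

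Let a superscript $y$ denote the component along $b^\mu$, and let $j_m$ be the momentum of $m$ transverse to the total momentum of its sector. Momentum conservation gives
\begin{equation}\label{recoil}
 \frac{H_T}{2}|\sin\phi_{mn}|=\left|\frac{p_m^y}{z_m}+\frac{p_n^y}{z_n}\right|
 =\left|\frac{j_m^y}{z_m}+\frac{j_n^y}{z_n}-k^y_{\rm beam}-k^y_{\rm soft}\right|.
\end{equation}
The representation $\theta(q_c-|p|)=\int_{-\infty}^{\infty}\rd b\,e^{ibp}\sin(q_cb)/(\pi b)$ then factorises the measurement between the four sectors. The cross section takes the form established in~\cite{TEEC,Chien,Dong}, with $b$-space integrand
\begin{equation}\label{fact}
 \sum_\lambda H^\lambda\,\big[\hat B_1\hat J_2\hat J_3\big]^\lambda\,S_{123}.
\end{equation}
The hatted functions are the purely collinear matrix elements. The weights $z_m$ and $z_n$ turn the final-state ones into moments, whose fragmentation poles cancel by the momentum sum rule~\cite{MoultZhu}. Reflection symmetry makes the collinear and soft functions even in $b$, and the gluon spin matrix diagonal in $\lambda$. The violations of collinear factorisation known from hadron collisions are absent, since only one coloured parton is incoming~\cite{CM,CdFR}.

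The soft function $S_{123}$ is the vacuum expectation value of three Wilson lines, normalised to one at lowest order. Line $i$ carries the colour of parton $i$. It runs from the origin to infinity along the trajectory of that parton and returns parallel to itself to the point $b$. At $0$ and at $b$ the three lines are joined to a colour singlet.

\medskip
We next show that the kinematic dependence of $S_{123}$ is fixed to all orders. Its rapidity divergences can be regulated line by line, by damping each line~\cite{ESV} or by giving it a finite length. The regulator of line $i$ is then specified by a large null vector $v_i=\tau_ip_i$ that measures its extent. Since $v_i\cdot b=0$, Lorentz invariance and parity imply that the renormalised $S_{123}$ depends only on $a_s$, $L_b$ and
\begin{equation}
 \ell_{ij}=L[v_i-v_j],\qquad\text{where}\qquad L[\Delta]=\ln\frac{-\Delta^2\mu^2e^{2\gamma_E}}{4}.
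\end{equation}
Let $S_i(\ell)$ be the ordinary two-line soft function in the representation of parton $i$, with the same regulator.

Radiation at large rapidity along line $i$ cannot resolve the other two lines and couples only to their total colour. This is the factorisation of rapidity divergences~\cite{Collins,Vlad}. A change in the regulator of line $i$ therefore multiplies $S_{123}$ by a factor that does not depend on the other lines, and the same factor occurs once for each line of $S_i$. For a rescaling $v_i\to e^\alpha v_i$ the factor is $e^{\alpha\mathcal K_i}$, with $\mathcal K_i(b,\mu)$ the Collins--Soper kernel. In particular, $\ln S_i(\ell)$ is linear in $\ell$ with slope $\mathcal K_i$. We define
\begin{equation}\label{Rdef}
 R=\frac{S_{123}}{\sqrt{S_1(\ell_1)\,S_2(\ell_2)\,S_3(\ell_3)}},\qquad
 \ell_i=\ell_{ij}+\ell_{ik}-\ell_{jk}.
\end{equation}
The rescaling of $v_i$ shifts $\ell_i$ by $2\alpha$ and leaves $\ell_j$ and $\ell_k$ unchanged, so it leaves $R$ invariant. The three rescalings can be used to give $\ell_{12}$, $\ell_{13}$ and $\ell_{23}$ any values. Hence $R$ is a function of $a_s$ and $L_b$ alone. By the same cancellation it does not depend on the type of regulator.

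The soft-subtracted TMD function at Collins--Soper scale $M^2$ is, by definition, the collinear function multiplied by $\sqrt{S_i}$, evaluated for two regulator vectors with $2v\cdot v'=\tau_i^2M^2$. In~\eqref{Rdef} the corresponding invariant is
\begin{equation}
 \frac{(2v_i\cdot v_j)(2v_i\cdot v_k)}{2v_j\cdot v_k}=\tau_i^2\,\frac{s_{ij}s_{ik}}{s_{jk}}=\tau_i^2M_i^2 .
\end{equation}
Thus $\hat B_1\hat J_2\hat J_3S_{123}=B_1J_2J_3R$, and~\eqref{main} follows.

It remains to compute $R$. For this purpose line 1 may be taken to point to the future, as in the two-line case~\cite{CM}. Indeed, the incoming line $Y_{\rm in}$ is the earliest operator in the amplitude and acts directly on the vacuum. We can write $Y_{\rm in}=Y_{\rm out}^\dagger U$, where $U$ is the Wilson line along the complete null line. With smooth damping, $U$ is invariant under translations along $p_1$ that are short compared with $v_1$. The state $U|0\rangle$ then has total momentum $p$ with $v_1\cdot p\lesssim1$. Each of its quanta contributes positively to $v_1\cdot p$, so those with transverse momentum of order $1/b$ lie at the rapidity cutoff of line 1. Omitting $U$, in the amplitude and in its conjugate, is therefore a change of regulator and leaves $R$ unchanged. Once all lines point to the future, distinct lines are space-like separated and their operator ordering is immaterial.

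\medskip
We now determine the colour structure of $R$. By non-Abelian exponentiation, $\ln S_{123}$ contains only connected colour factors~\cite{GSW}. After symmetrising the generators on each line, those that occur through three loops are $\T_i^2$, $\T_i\cdot\T_j$, $f^{abc}\T_1^a\T_2^b\T_3^c$ and
\begin{equation}
 \mathcal T_{iijk}=\tfrac12f^{ade}f^{bce}\{\T_i^a,\T_i^b\}\T_j^c\T_k^d,\qquad
 \mathcal T_{iijj}=\tfrac12f^{ade}f^{bce}\{\T_i^a,\T_i^b\}\T_j^c\T_j^d .
\end{equation}
A term with $d^{abc}$ is excluded at this order by Furry's theorem. Symmetrisation leaves at least one generator on every line to which a diagram attaches. The coefficients of the one- and two-line colour factors are therefore the same as in the two-line soft function.

On a colour singlet we have $\T_1+\T_2+\T_3=0$. The term with $f^{abc}$ then vanishes, and~\cite{BN}
\begin{equation}\label{colcons}
 \mathcal T_{iijj}=-\mathcal T_{iijk}-\frac{C_A^2}{8}\,\T_i\cdot\T_j .
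\end{equation}
For two lines the same identity holds without $\mathcal T_{iijk}$. Since $\mathcal T_{iijj}=\mathcal T_{jjii}$, all the $\mathcal T_{iijk}$ have a common eigenvalue $K$. Writing $C_i=\T_i^2$, we obtain through three loops
\begin{equation}\label{dip}
 \ln S_i(\ell)=C_i\,s(\ell),\qquad
 \ln S_{123}=-\sum_{i<j}\T_i\cdot\T_j\,s(\ell_{ij})+a_s^3K\rho ,
\end{equation}
with $s$ and $\rho$ independent of the representations. Now $-2\T_i\cdot\T_j=C_i+C_j-C_k$, and $s$ is linear in $\ell$. The dipole sum thus equals $\frac12\sum_iC_is(\ell_i)$ and cancels in~\eqref{Rdef}, which leaves
\begin{equation}\label{lnR}
 \ln R=a_s^3\,K\,\rho(L_b)+\mathcal O(a_s^4).
\end{equation}

To evaluate $K$, take one line in a representation with generators $t^a$, one in its conjugate, and the third in the adjoint with generators $T_A^a$. The singlet is $t^n$. Placing the anticommutator on the adjoint line gives
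\begin{align}
 K\,t^n&=-\tfrac12\,{\rm tr}\big(T_A^dT_A^c\{T_A^n,T_A^m\}\big)\,t^ct^mt^d\nonumber\\
 &=-\Big[d_A^{cdmn}-\frac{C_A}{12}\big(f^{cne}f^{dem}+f^{cme}f^{den}\big)\Big]t^ct^mt^d ,
\end{align}
where $d_A$ is the symmetrised trace of four adjoint generators. By $f^{abc}t^bt^c=\frac i2C_At^a$, each of the two $ff$ terms contracts to $C_A^2t^n/4$. Define $D$ by $d_A^{abcd}t^bt^ct^d=D\,t^a$. It equals $N_c(N_c^2+6)/24$ in the fundamental and $N_c(N_c^2+36)/24$ in the adjoint representation, so
\begin{equation}\label{K}
 K=\frac{C_A^3}{24}-D,\qquad K_{q\bar qg}=-\frac{N_c}{4},\qquad K_{ggg}=-\frac{3N_c}{2}.
\end{equation}

The logarithm in $\rho$ follows from the renormalisation group. The three-loop anomalous dimension of a massless three-parton amplitude is the dipole formula plus $16\,C\,a_s^3\sum\mathcal T_{iijk}$, summed over the six orderings of $(i,j,k)$~\cite{ADG,BN}. Hence
\begin{equation}\label{RGE}
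 \frac{\rd\ln H^\lambda}{\rd\ln\mu}=\sum_i\Big[\Gamma^i_{\rm cusp}\ln\frac{M_i^2}{\mu^2}+2\gamma^i\Big]+192\,C\,K\,a_s^3 ,
\end{equation}
with $\gamma^i$ the collinear anomalous dimensions. The sum over $i$ cancels against the evolution of $B_1J_2J_3$. The last term must cancel against $R$, so that
\begin{equation}\label{rho}
 \rho(L_b)=-96\,C\,L_b+\rho_0 .
\end{equation}

\medskip
The constant $\rho_0$ is not fixed by any evolution equation. However, at order $a_s^3$ the connected colour factors with four generators come only from diagrams whose gluon Green functions are trees. These contain no matter fields, and are the same in dimensional regularisation and dimensional reduction. We may therefore compute $\rho_0$ in $\mathcal N=4$ supersymmetric Yang--Mills theory, with three adjoint lines.

We also use the freedom to choose the regulator. Take three points $y_1,y_2,y_3$ on the intersection of the future light cones of $0$ and $b$. They are space-like separated from each other. Let line $i$ consist of the two null segments $0\to y_i\to b$, and call the expectation value of this network $W_\theta$. When the $y_i$ are sent to large distance along the $p_i$, it becomes $S_{123}$ with $v_i\simeq y_i$. The corresponding two-line function is the null quadrilateral $W_\Box$ with corners $0,y_1,b,y_2$. In this limit~\eqref{dip} gives
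\begin{equation}\label{theta}
 \ln\frac{W_\theta}{W_\Box}=\frac{N_c}{2}\,s(\ell_3)-\frac{3N_c}{2}\,a_s^3\,\rho(L_b).
\end{equation}

This ratio occurs in a limit of a known quantity. Consider the correlator of the adjoint quadrilateral with the Lagrangian $\mathcal L(y_3)$ at a general point, divided by $W_\Box$. It is finite and conformally covariant~\cite{ABT}. In the normalisation of~\cite{HKM} it equals
\begin{equation}\label{Fdef}
 \frac{2}{\pi^2}\,\frac{d_{0b}\,d_{12}}{d_{03}\,d_{b3}\,d_{13}\,d_{23}}\,F(r),\qquad
 r=\frac{d_{03}\,d_{b3}\,d_{12}}{d_{0b}\,d_{13}\,d_{23}},
\end{equation}
where the $d$'s are the squared distances between the points $0,b,y_1,y_2,y_3$, taken positive when space-like. The function satisfies $F(r)=F(1/r)$, and
\begin{equation}\label{F}
 F=-\frac14\,\frac{\alpha_sN_c}{\pi}+\dots+\Big(\frac{\alpha_sN_c}{\pi}\Big)^4
 \Big[F^{(3)}_{\rm planar}+\frac1{N_c^2}F^{(3)}_{\text{non-planar}}\Big]+\mathcal O(\alpha_s^5).
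\end{equation}
The omitted second- and third-order terms are planar. We call the first term $F_{\rm tree}$.

Let $y_3$ approach both light cones, so that $d_{03},d_{b3}\to0$ with the other distances fixed. This limit is analysed by regions in the same way as the light-like limit of correlators of local operators~\cite{AEKMS}. The squared distance from $y_3$ to a point $\alpha y_1$ on an edge is $(1-\alpha)d_{03}+\alpha\,d_{13}$, and similarly for the other edges. Only the corners $0$ and $b$ thus become null separated from $y_3$. The leading singularity $1/(d_{03}d_{b3})$ comes from one energetic parton travelling from each of these corners to $y_3$. Both partons are gluons, since the Wilson loop carries no $R$-charge. Additional energetic partons raise the twist and are power suppressed.

The corrections to this process come from four kinds of region. Short distances near $0$ or $b$ resolve only the directions of the two adjacent edges. They give the amplitude for a null cusp to emit one on-shell gluon, which is the soft-gluon current $\mathcal C$. Short distances near $y_3$ give the two-gluon form factor $\mathcal F$ of the Lagrangian. Modes collinear to either gluon give the gluon jet function $\mathcal J$. Finally, fields of fixed wavelength see the two gluons as adjoint Wilson lines along $0\to y_3\to b$, which turns $W_\Box$ into $W_\theta$. Gauge invariance and helicity selection allow only the tree-level spin structure in $\mathcal C$, $\mathcal F$ and $\mathcal J$. We divide each of them by its tree value and subtract its poles in $\overline{\rm MS}$.

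To find their arguments, write the propagator from $0$ to $y_3$ as $1/d_{03}=\frac14\int_0^\infty\rd T\,e^{-Td_{03}/4}$. At leading power the gluon momentum is $k_g=iTy_3/2$. The field strength in $\mathcal L$ supplies a factor $T$ and the eikonal vertex a factor $1/T$, so the measure in $T$ is unchanged. Set
\begin{equation}
 t=\frac{T\,d_{03}}4,\qquad u=\ln\frac{\mu^2}{T}+\gamma_E=L[y_3]-\ln t-\gamma_E ,
\end{equation}
and define $k_g'$, $t'$ and $u'$ in the same way for the segment from $b$. The current depends on the invariant $-(2k_g\cdot y_1)(2k_g\cdot y_2)/(2y_1\cdot y_2)=T^2d_{13}d_{23}/(4d_{12})$. The form factor depends on $-2k_g\cdot k_g'=TT'b^2/4$. The logarithms of $\mu^2$ over these two invariants are $2u-\ell_3$ and $u+u'-L_b$. Since $1/T$ is the Schwinger parameter of the propagator, the jet function enters through its Laplace transform, a function of $u$. Up to power corrections we obtain
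\begin{equation}\label{Ffact}
 \frac{F(r)}{F_{\rm tree}}=\frac{W_\theta}{W_\Box}\int_0^\infty\!\rd t\,\rd t'\,e^{-t-t'}\,
 \mathcal C(2u-\ell_3)\,\mathcal J(u)\,\mathcal F(u+u'-L_b)\,\mathcal J(u')\,\mathcal C(2u'-\ell_3).
\end{equation}
This holds for any values of the remaining distances, and in particular in the limit in which~\eqref{theta} applies. Under the integral $u$ has mean $L[y_3]$ and variance $\zeta_2$. The combination $u+u'-L_b-\ell_3$ therefore has mean $\ln r$ and variance $2\zeta_2$.

Equation~\eqref{Ffact} can be tested at one loop, including its constant term. The one-loop current~\cite{HMMS}, jet function~\cite{jet}, form factor~\cite{GHH} and quadrilateral~\cite{DKS} in the $\mathcal N=4$ theory are
\begin{align}
 \mathcal C(L)&=1-\tfrac12a_sN_c\,(L^2+\zeta_2), & \mathcal J(u)&=1+a_sN_c\,(2u^2-4\zeta_2),\nonumber\\
 \mathcal F(L)&=1-a_sN_c\,(L^2-\zeta_2), & s(\ell)&=a_s\,(-4L_b\,\ell+8\zeta_2).
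\end{align}
Their contributions add up to $-a_sN_c\,[(u+u'-L_b-\ell_3)^2+4\zeta_2]$. After integration this gives
\begin{equation}
 \frac{F(r)}{F_{\rm tree}}=1-a_sN_c\,(\ln^2r+\pi^2)+\mathcal O(a_s^2),
\end{equation}
in agreement with the direct calculation~\cite{AHS}.

At three loops we compare the terms proportional to $a_s^3N_c$, which are suppressed by $1/N_c^2$ relative to the planar ones. By~\eqref{F}, their coefficient on the left of~\eqref{Ffact} is $-256F^{(3)}_{\text{non-planar}}$. The functions $\mathcal J$, $\mathcal F$ and $s$ involve only two coloured directions and have no non-planar terms below four loops. On the right, only $\rho$ and the two currents contribute.

The three-loop current was computed in~\cite{HMMS,CLYZ}. Its only non-planar term is proportional to $D$. In~\cite{HMMS} it was calculated directly in the $\mathcal N=4$ theory, where it equals the part of highest transcendental weight of the QCD result. Before subtraction of the pole it reads
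\begin{equation}\label{current}
 \mathcal C(L)\Big|_D=a_s^3\,D\,e^{3\epsilon L}\Big[-\frac{16\,C}{\epsilon}-192\zeta_3^2-940\zeta_6+\mathcal O(\epsilon)\Big].
\end{equation}
The bracket is $-256$ times the highest-weight part, $C/(16\epsilon)+3\zeta_3^2/4+235\zeta_6/64$, of the coefficient $K^{(3)}_{4A}$ of~\cite{HMMS}. This overall factor and its sign can be fixed without reference to the colour conventions used there. The anomalous dimension $96\,CKa_s^3$ of the amplitude requires a pole $16\,CKa_s^3/\epsilon$, and by~\eqref{K} its $D$ term is the pole in~\eqref{current}.

The non-planar part of $D$ is $3N_c/2$. Each renormalised current thus contributes $\frac32a_s^3N_c\,[-48\,CL-192\zeta_3^2-940\zeta_6]$. This is linear in $L$, so the integrals in~\eqref{Ffact} replace $u$ and $u'$ by their means. Together with~\eqref{rho} and~\eqref{theta}, we find
\begin{equation}
 -256\,F^{(3)}_{\text{non-planar}}=\frac32\Big[-96\,C\big(L[y_3]+L[y_3-b]-\ell_3-L_b\big)
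 -384\zeta_3^2-1880\zeta_6-\rho_0\Big].
\end{equation}
The scale $\mu$ cancels and the six distances combine into $\ln r$, as conformal symmetry requires. For $r\to0$ we therefore have
\begin{equation}\label{rho0}
 F^{(3)}_{\text{non-planar}}(r)\to\frac{9}{16}\,C\ln r+\kappa,\qquad
 \rho_0=\frac{512}{3}\,\kappa-384\zeta_3^2-1880\zeta_6 .
\end{equation}
Inserting $\rho_0$ and $K_{q\bar qg}=-N_c/4$ into~\eqref{lnR} and~\eqref{rho} gives~\eqref{R} and completes the derivation. The coefficient of $\ln r$ and the absence of higher powers of $\ln r$ are predictions for the function of~\cite{HKM}. They offer a three-loop test of~\eqref{Ffact}, which we have not carried out.

\medskip
Two consequences follow. First, $\kappa$ enters the N3LO cross section only as a constant multiple of the leading-order one. It cancels in any ratio of di-jet cross sections expanded to relative order $\alpha_s^3$. Normalised di-jet distributions and $e^+P/e^-P$ ratios therefore need only the argument up to~\eqref{rho}, and do not depend on~\eqref{Ffact} or on any input from the $\mathcal N=4$ theory.

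Second, the formula extends to single jet production. Let $O$ now be a single jet observable to which Projection-to-Born applies~\cite{P2B,GHNVW}, and let $O_B$ be its value for one outgoing parton of momentum $xp_P+q$. At fixed $x$ and $Q^2$,
\begin{equation}
 \frac{\rd\sigma[O]}{\rd\sigma[1]}=O_B+\frac{\rd\sigma[O-O_B]}{\rd\sigma[1]} .
\end{equation}
The numerator on the right starts at $\mathcal O(\alpha_s)$. Through $\mathcal O(\alpha_s^4)$ it is given by~\eqref{main} with a lower cut on $H_T$. This cut can be removed after $q_c\to0$, because $O-O_B$ vanishes in the single jet limit. The denominator is then needed only through $\mathcal O(\alpha_s^3)$, where it is known~\cite{SF}. Normalised single jet distributions at N4LO are thus reduced to the same NNLO three-jet calculation, without four-loop structure functions.

\bigskip
In this letter, we derived the unresolved part of the N3LO correction to di-jet production in CC DIS, in full colour and for arbitrary infrared-safe jet and lepton cuts. With an energy-weighted resolution variable, it consists of the three-loop amplitude, known TMD functions and one factor $R$ that is independent of the kinematics to all orders. We obtained $R$ at three loops from the light-like limit of a Wilson loop with a Lagrangian insertion, without a new three-loop integration. Since $R$ does not depend on the exchanged boson, it applies equally to neutral current DIS and to the coplanar limit of three-jet production in $e^+e^-$ annihilation~\cite{coplanar}. The main task that remains before N3LO di-jet predictions can be compared with data is the NNLO calculation of three-jet production.

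\end{document}
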